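# Existence, Stability and Velocity of Bloch Domain Walls in Type-II Optical Parametric Oscillators

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the mean-field equations of a type-II optical parametric oscillator with weak polarization coupling have stable traveling Bloch walls. The result extends far above threshold, through any pump range in which the uncoupled homogeneous state is stable, and we give explicit conditions for that stability. Away from threshold the width and velocity of the walls are independent of the pump to leading order. The condition for rest is found in closed form. It does not contain the cavity decay rates, and it disproves a criterion inferred earlier from simulations. For nearly symmetric signal and idler, Bloch walls are shown to emerge from Ising walls in a supercritical pitchfork at an explicit pump value. Close to cavity resonance they obey a fourth-order phase equation, and their width scales with the power $-1/4$ of the coupling instead of $-1/2$.

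## I. INTRODUCTION

An optical parametric oscillator (OPO) of wide aperture can emit with different phases in different parts of the transverse plane. The resulting domains are separated by walls of two kinds [1]. In an Ising wall the field changes sign by passing through zero. In a Bloch wall it turns around zero in one of two senses, and the two chiralities generally travel in opposite directions.

In a type-II OPO the relative phase of signal and idler is free. A linear coupling between their polarizations locks this phase [2,3] and leaves two equivalent states. Izús, San Miguel and Santagiustina [4,5] found that these states are joined by Bloch walls at weak coupling and by Ising walls at stronger coupling. They derived the locking range analytically. The existence, stability and velocity of the walls and the position of the transition came from simulations. So did the rule that Bloch walls rest precisely when $\gamma_x\Delta_x=\gamma_y\Delta_y$, where $\gamma_{x,y}$ are the decay rates and $\Delta_{x,y}$ the detunings.

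Analytical work has concentrated on the parametrically forced Ginzburg-Landau equation, which applies near threshold [1,6-8]. A general criterion for the transition, to be evaluated on a given Ising wall, appears in [9]. Amplitude equations for the coupled type-II OPO were derived for negative detuning, where patterns form [10]. The transition has also been followed in simulations of type-I OPOs [11] and of polarization cavity solitons [12]. To our knowledge, neither an existence proof nor a velocity law is available for Bloch walls of the type-II equations themselves.

Here we supply both for weak coupling, keeping the dynamics and diffraction of the pump. Phase equations for oscillators under weak forcing are a classical formal tool [13,14], and the phase stability of the uncoupled OPO was studied in [15]. Our contribution is to obtain the phase equations of this system and to prove that their fronts correspond to stable solutions of the full model.

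Section II presents the equations and Sec. III treats the homogeneous state. Section IV describes Bloch walls at arbitrary pump, Sec. V the Bloch-Ising transition, and Sec. VI the walls close to resonance. Conclusions follow in Sec. VII. The proofs are in the Appendices.

## II. EQUATIONS FOR A TYPE-II OPO WITH WEAK POLARIZATION COUPLING

We use the model of [5], with signal and idler multiplied by $\sqrt2K_0$ and the two pump components by $iK_0$:

$$
\begin{aligned}
\gamma_x^{-1}\partial_tA_x&=-(1+i\Delta_x)A_x+i\alpha_x\nabla^2A_x+c_xA_y+BA_y^*,\\
\gamma_y^{-1}\partial_tA_y&=-(1+i\Delta_y)A_y+i\alpha_y\nabla^2A_y+c_yA_x+BA_x^*,\\
\gamma'^{-1}\partial_tB&=-(1+i\Delta')B+i\alpha'\nabla^2B+c_x'B_\perp-A_xA_y+F,\\
\gamma''^{-1}\partial_tB_\perp&=-(1+i\Delta'')B_\perp+i\alpha''\nabla^2B_\perp+c_y'B .
\end{aligned}\tag{1}
$$

The decay rates and diffraction coefficients are positive, and $|F|=K_0E_0$ is the injected pump. With $\Delta=(\Delta_x+\Delta_y)/2$, we measure the coupling and the detuning mismatch by

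$$
\epsilon=(1+i\Delta)c_x^*+(1-i\Delta)c_y,\qquad \nu=(\Delta_y-\Delta_x)/\epsilon .\tag{2}
$$

A rotation of the relative phase of $A_x$ and $A_y$ makes $\epsilon$ real and positive. For the mirror coupling $c_x=c_y=c$ of [5], $\epsilon=2|\mathrm{Re}\,c+\Delta\,\mathrm{Im}\,c|$. For a wave plate, $c_x=-c_y^*$ and $\epsilon=2|\Delta c_x|$. Weak coupling means that $\epsilon$ is small and that the four couplings have the form $\epsilon\hat c$ with $\hat c$ bounded.

The phase of $F$ is arbitrary, so we write $F=(1+i\Delta')(1+i\Delta)+I$. At $\epsilon=0$ the homogeneous state is then $A_{x,y}=\sqrt I\,e^{\pm i\theta}$, $B=1+i\Delta$, with any $\theta$. Until Sec. VI we assume $\Delta>0$ and $\Delta\Delta'<1$, and we set

$$
\tilde\gamma=\frac{\gamma_x\gamma_y}{\gamma_x+\gamma_y},\quad D=\Delta(\alpha_x+\alpha_y),\quad \beta=\frac{\alpha_y-\alpha_x}{D},\quad \tau=\Delta\frac{\gamma_y-\gamma_x}{\gamma_x+\gamma_y},
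$$

$$
\mu=\frac{2I(1-\Delta\Delta')}{1+\Delta'^2},\qquad m=\frac\mu\epsilon .\tag{3}
$$

Thus $m$ is the distance from the uncoupled threshold in units of the coupling.

We call a wall *stable* if three things hold in one transverse dimension. Translation gives a simple zero eigenvalue, the rest of the spectrum lies in a half plane $\mathrm{Re}\,\lambda\le-\text{const}<0$, and small $H^1$ perturbations converge exponentially to a translate of the wall.

## III. STABILITY OF THE HOMOGENEOUS SOLUTIONS

A stable wall needs stable domains. We fix an arbitrary $I_{\max}$ and use the following condition.

**(S)** At $\epsilon=0$ and for $0\le I\le I_{\max}$, all eigenvalues of the homogeneous state have negative real part at every wave number $k$, except for the eigenvalue zero at $k=0$.

**Proposition.** *Let $\gamma_x=\gamma_y=\gamma$, $\alpha_x=\alpha_y=\alpha$, $\Delta'\ge0$ and*

$$
\Delta^2\le\min(\alpha/\alpha',\,2\gamma'/\gamma).\tag{4}
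$$

*Then (S) holds for every $I_{\max}$. For given $I_{\max}$, (S) persists under small changes of the parameters.*

For $\Delta'=0$, $\alpha'=\alpha/2$ and $\gamma'=\gamma$, essentially the values used in [5], this covers $0<\Delta\le\sqrt2$ at all pump levels. The constants in Theorems 1 and 2 are uniform on compact parameter sets on which (S) holds.

## IV. BLOCH WALLS AT ARBITRARY PUMP

### A. Existence and stability

Divide the first two of Eqs. (1) by $A_x$ and $A_y$ and subtract them. To leading order the pump then appears only in a real multiple of $1+i\Delta$. Multiplying by $1-i\Delta$ and taking the imaginary part removes it. In the variables $X=\sqrt{\epsilon/D}\,x$ and $T=\tilde\gamma\epsilon t$, this suggests

$$
\partial_T\theta=\theta''+\beta\theta'^2+\nu-\sin2\theta .\tag{5}
$$

Locking requires $|\nu|<1$, and the locked phases are $\theta_0=\frac12\arcsin\nu$ and $\theta_0+\pi$.

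The substitution $w=(e^{\beta\theta}-1)/\beta$ turns (5) into a scalar bistable reaction-diffusion equation. Such an equation has a monotone front, unique up to translation and with a unique velocity. Its linearization has a simple eigenvalue zero, and the rest of the spectrum lies strictly to the left [16,17]. Let $\Theta(X-V_0T)$ be this front, increasing from $\theta_0$ to $\theta_0+\pi$.

**Theorem 1.** *Assume (S) and $|\nu|\le\nu_0<1$. There is an $m_1$ such that, for all $0<I\le I_{\max}$ and $m\ge m_1$, Eqs. (1) have a stable traveling Bloch wall with*

$$
A_{x,y}=\sqrt I\left[e^{\pm i\Theta(\sqrt{\epsilon/D}\,(x-vt))}+O(1/m)\right],\qquad v=\tilde\gamma\sqrt{D\epsilon}\,\left[V_0+O(1/m)\right].\tag{6}
$$

*Its image under $(x,A_{x,y})\to(-x,-A_{x,y})$ joins the same states with opposite chirality and velocity. In two dimensions the flat wall is spectrally stable at all transverse wave numbers $k_\perp$. Long undulations decay at the rate $\tilde\gamma Dk_\perp^2[1+O(m^{-1/2})]$.*

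At fixed pump the errors in (6) are $O(\epsilon)$. The leading phase profile and velocity contain neither $I$ nor any parameter of the pump cavity. The last statement excludes, in this regime, the modulational instability that produces labyrinths of Ising walls in [5].

### B. Velocity and condition for rest

Multiplying the equation for $\Theta$ by $\Theta'e^{2\beta(\Theta-\theta_0)}$ and integrating gives

$$
V_0\int\Theta'^2e^{2\beta(\Theta-\theta_0)}dX=-\frac{e^{2\pi\beta}-1}{2\beta(1+\beta^2)}\left(\nu+\beta\sqrt{1-\nu^2}\right).\tag{7}
$$

The last factor fixes the direction of motion. It vanishes when

$$
\Delta_x-\Delta_y=\epsilon\,\frac{\alpha_y-\alpha_x}{\sqrt{(\alpha_y-\alpha_x)^2+\Delta^2(\alpha_x+\alpha_y)^2}} .\tag{8}
$$

On this surface $\Theta=\theta_0+2\arctan\exp(\sqrt{2\cos2\theta_0}\,X)$. By (6) and continuity, the velocity of the exact wall vanishes at a detuning that approaches (8), on the scale $\epsilon$, as $m\to\infty$. To first order in $\nu$ and $\beta$, the leading term of the velocity is

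$$
v\simeq\frac{\pi\tilde\gamma}{2\sqrt2}\sqrt{\frac D\epsilon}\left[\Delta_x-\Delta_y+\frac\epsilon D(\alpha_x-\alpha_y)\right].\tag{9}
$$

The rule $\gamma_x\Delta_x=\gamma_y\Delta_y$ is therefore neither sufficient nor necessary for rest. The following cases, taken near a cavity satisfying (4), show this for large $m$.

- If $\alpha_x=\alpha_y$, $\nu\neq0$ is fixed and $\gamma_x/\gamma_y=\Delta_y/\Delta_x$, the rule holds but the wall moves.
- If $\Delta_x=\Delta_y$ and $\gamma_x=\gamma_y$ but $\alpha_x\ne\alpha_y$, the wall also moves.
- If $\Delta_x=\Delta_y$, $\alpha_x=\alpha_y$ and $c_x=c_y$, a stable Bloch wall is exactly at rest even when $\gamma_x\ne\gamma_y$ (Appendix B).

In fact the stationary solutions of (1) do not depend on the decay rates at any coupling. The signal and idler decay rates in the runs of [5] differ by about 3% at most, which may explain why the discrepancy was not seen.

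## V. BLOCH-ISING TRANSITION

For bounded $m$ the amplitude is no longer slaved to the phase. With $A_x\simeq A_y^*\propto\sqrt\epsilon\,W$, the limiting equation is

$$
(1-i\tau)\partial_TW=(1-i\beta)W''+(m+i\nu)W+W^*-|W|^2W .\tag{10}
$$

For $\nu=\beta=0$ it has the well-known walls [1,6]

$$
\begin{aligned}
W_I&=\sqrt{m+1}\,\tanh\big(\sqrt{(m+1)/2}\,X\big),\\
W_B&=\sqrt{m+1}\,\tanh\sqrt2X\pm i\sqrt{m-3}\,\mathrm{sech}\sqrt2X .
\end{aligned}\tag{11}
$$

Theorem 1 is uniform down to $m=m_1$, so it can be joined to this regime with no gap in the pump.

**Theorem 2.** *Assume (S). For sufficiently small $\epsilon$, $|\nu|$ and $|\beta|$ there is a value $m_*$, tending to $3$ as these quantities tend to zero, with the following properties.*

*(a) For $0\le m\le m_1$, Eqs. (1) have a stationary Ising wall, with $A_{x,y}$ odd in $x$. It is stable for $m<m_*$ and unstable for $m>m_*$.*

*(b) Two Bloch walls branch from it at $m_*$ in a supercritical pitchfork.*

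*(c) A pair of stable Bloch walls exists at every pump with $m>m_*$ and $I\le I_{\max}$.*

In the original variables the transition is at

$$
\frac{K_0^2E_0^2}{1+\Delta'^2}=1+\Delta^2+[3+o(1)]\,\epsilon .\tag{12}
$$

For $m$ in a compact subset of $(3,m_1]$, projecting (10) on $W_B'$ gives the velocity of the wall with increasing phase:

$$
\frac v{\tilde\gamma\sqrt{D\epsilon}}=-\frac{3\pi(\nu+\beta)}{2\sqrt2}\,\frac{\sqrt{(m+1)(m-3)}}{3m-1}+O(\nu^2+\beta^2+\sqrt\epsilon).
$$

The leading term is the perturbative formula of Coullet *et al.* [1], now justified for (1). It tends to (9) for large $m$.

## VI. BLOCH WALLS CLOSE TO CAVITY RESONANCE

The coefficient $D$ vanishes with $\Delta$, so (5) fails near resonance. The simulations of [5] have $\Delta\ll\sqrt\epsilon$ and belong to this second regime.

Take $\gamma_x=\gamma_y=\gamma$, $\alpha_x=\alpha_y=\alpha$, $\Delta'=0$ and $\Delta=d\sqrt\epsilon$. With $X=\epsilon^{1/4}x/\sqrt\alpha$ and $T=\gamma\epsilon t/2$, the phase equation is

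$$
\partial_T\theta=-\theta''''+2d\,\theta''+6q\,\theta'^2\theta''+\nu-\sin2\theta,\qquad q=\frac13\Big(1+\frac2{1+I}\Big).\tag{13}
$$

The pump now enters, through $q\in(1/3,1)$. For $\nu=0$, Eq. (13) is the gradient flow of

$$
\mathcal E=\int\left[\tfrac12\theta''^2+d\,\theta'^2+\tfrac q2\theta'^4+\sin^2\theta\right]dX .\tag{14}
$$

**Theorem 3.** *Fix $I>0$ and $d\ge0$. The functional (14) has a minimizer $\Theta$ among fronts from $0$ to $\pi$. For sufficiently small $\epsilon$ and $|\nu|$, Eqs. (1) have two stable Bloch walls that are mirror images of each other. One has the phase profile $\Theta+O(\epsilon^{1/4}+|\nu|)$ and the velocity*

$$
v=\frac\gamma2\sqrt\alpha\,\epsilon^{3/4}\left[-\frac{\pi\nu}{\int\Theta'^2dX}+O(\nu^2+\epsilon^{1/4})\right].\tag{15}
$$

The width is now of order $\epsilon^{-1/4}$, and the leading velocity is proportional to $(\Delta_x-\Delta_y)\epsilon^{-1/4}$.

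## VII. CONCLUSION

Weakly coupled type-II OPOs have stable Bloch walls far above threshold, both at positive detuning and at resonance. We have obtained their profiles and velocities, corrected the condition for rest, and located the Bloch-Ising transition.

The results are asymptotic in the coupling. We have not put numbers on the smallness conditions, so we do not claim that any particular run of [5] is covered. The transition is proved only for fixed $\Delta>0$ and nearly symmetric signal and idler. The transition at strong coupling or at resonance, and the spiraling defects in two dimensions, are not treated.

## APPENDIX A: LINEAR ESTIMATES

In Appendices A-C we choose units with $\tilde\gamma=D=1$. The symbol $\lesssim$ means an inequality up to a constant independent of $\epsilon$ and $I$.

Put $B_0=1+i\Delta$, $B=B_0+b$ and $A_{x,y}=\sqrt I\,e^{z_{x,y}}$, with $z_{x,y}=\rho\pm\sigma+i(\chi\pm\theta)$. The first three of Eqs. (1) become

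$$
\begin{aligned}
\gamma_{x,y}^{-1}\partial_tz_{x,y}&=i\alpha_{x,y}[\nabla^2z_{x,y}+(\nabla z_{x,y})^2]-B_0+(B_0+b)e^{\mp2\sigma-2i\chi}+\epsilon[\pm i\nu/2+\hat c_{x,y}e^{\mp2\sigma\mp2i\theta}],\\
\gamma'^{-1}\partial_tb&=i\alpha'\nabla^2b-(1+i\Delta')b-I(e^{2\rho+2i\chi}-1)+\epsilon\hat c_x'B_\perp .
\end{aligned}\tag{A1}
$$

Let $Y=(\sigma,\chi,b,B_\perp)$ and $Z=(\theta,\rho,Y)\in\mathbb R^8$, and let $\mathbf e$ be the unit vector along $\theta$. The system has the form

$$
\partial_tZ=\mathcal D\nabla^2Z+Q(\nabla Z,\nabla Z)+MZ+N(Z)+\epsilon G(Z).\tag{A2}
$$

Here $\mathcal D$ is invertible, $Q$ is bilinear, $M\mathbf e=0$, and $G$ is $\pi$-periodic in $\theta$. The nonlinearity is $N=N_1(Y)+IN_2(\rho,\chi)$, with $N_{1,2}$ vanishing to second order at the origin.

Up to the decay rates, the components of $MZ$ are $b-2B_0(\pm\sigma+i\chi)$, $-(1+i\Delta')b-2I(\rho+i\chi)$ and $-(1+i\Delta'')B_\perp$. The first two control $\sigma$ and $b-2iB_0\chi$. The imaginary part of the third then controls $(1-\Delta\Delta'+I)\chi$, and its real part controls $I\rho$. Hence

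$$
I|\rho|+|Y|\lesssim|MZ| .\tag{A3}
$$

For a vector $f$ with components $(f_x,f_y,f_b,f_\perp)$, define

$$
Pf=\frac{(1-i\Delta)f_x}{\gamma_x}+\frac{(1+i\Delta)f_y^*}{\gamma_y}+2\,\mathrm{Re}\frac{(1-i\Delta)f_b}{\gamma'(1+i\Delta')},\qquad \varphi=\mathrm{Im}\,P .
$$

Direct substitution shows that $PMZ$ is real and equals $-2\mu\rho+O(I\chi)$. If $Y=0$ and $W=\rho+i\theta$, then $PZ=(1-i\tau)W$ and $P\mathcal DZ=(1-i\beta)W$. Also,

$$
\varphi M=0,\quad\varphi\mathbf e=\varphi\mathcal D\mathbf e=1,\quad\varphi Q(\mathbf e,\mathbf e)=\beta,\quad\varphi G(\theta\mathbf e)=\nu-\sin2\theta .\tag{A4}
$$

In spectral problems, $W$ is regarded as a real two-vector and multiplication by $i$ as the rotation matrix $J$.

**Lemma 1.** *Assume (S) and fix $R$. For $\mathrm{Re}\,\lambda\ge0$, $|\lambda|\le R$ and $s=|\lambda|+k^2>0$,*

$$
\|(\lambda-M+k^2\mathcal D)^{-1}\|\lesssim1/s .
$$

*Proof.* For large $k$ the bound holds because $\mathcal D$ is invertible. On compact sets with $s>0$ it follows from (S).

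Now let $s$ be small and $(\lambda-M+k^2\mathcal D)Z=f$. By (A3), $|Y|\lesssim|f|+s|Z|$. Applying $P$ gives

$$
[\lambda(1-\tau J)+k^2(1-\beta J)+\mathrm{diag}(2\mu,0)]\,W=O(|f|+s|Y|)+(O(I\chi),0)^T .
$$

The determinant of this matrix is

$$
(1+\tau^2)\lambda^2+2[(1+\tau\beta)k^2+\mu]\lambda+(1+\beta^2)k^4+2\mu k^2 .
$$

Since $|\tau\beta|<1$, it has no zero with $\mathrm{Re}\,\lambda\ge0$ and $s>0$. It is homogeneous in $(\lambda,k^2,\mu)$ and equals $2\mu(\lambda+k^2)+O(s^2)$, so its modulus is $\gtrsim s(s+\mu)$.

The inverse matrix is therefore $O(1/s)$, and its first column is $O(1/(s+\mu))$. As $I\lesssim\mu$, we get $|W|\lesssim|f|/s+|Y|$. Together with the bound on $Y$, this proves the lemma. The argument for small $s$ does not use (S). ∎

**Lemma 2.** *Linearize (1) about a bounded traveling profile with $|v|\le1$ and small $\epsilon$, at any transverse wave number. Let $\gamma_{\min}$ be the smallest decay rate. There is an $R$ such that the $L^2$ resolvent exists and is uniformly bounded for $|\lambda|\ge R$ and $\mathrm{Re}\,\lambda\ge-\gamma_{\min}/2$.*

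*Proof.* Let $u$ be the perturbation of the four fields, $\tilde u$ the independent variable standing for $u^*$, $U=(u,\tilde u)$, and $f$ the source. Apart from the losses and the $O(\epsilon)$ couplings, the terms that couple $u$ to itself are anti-Hermitian. The real part of the inner product of the $u$ equations with $u$ therefore gives $\|u\|\lesssim\|\tilde u\|+\|f\|$. The same holds with $u$ and $\tilde u$ exchanged.

The imaginary part gives

$$
\sum_j\Big(\frac{\mathrm{Im}\,\lambda}{\gamma_j}\|u_j\|^2+\alpha_j\|u_j'\|^2\Big)\lesssim(\|U\|+\|u'\|+\|f\|)\|u\| .
$$

For large positive $\mathrm{Im}\,\lambda$ this yields $\|u\|\lesssim(\|U\|+\|f\|)/\mathrm{Im}\,\lambda$, and hence $\|U\|\lesssim\|f\|$. For large negative $\mathrm{Im}\,\lambda$, use $\tilde u$. For large $\mathrm{Re}\,\lambda$ the real parts suffice. The region is connected and contains points of the resolvent set, so the bound implies invertibility throughout it. ∎

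Suppose that the spectrum of a wall consists of a simple zero eigenvalue and a part strictly to its left. Lemma 2 and the Gearhart-Prüss theorem then give exponential decay of the complementary part of the semigroup in $L^2$, in its domain $H^2$, and by interpolation in $H^1$. For an equation with a smooth nonlinearity on $H^1$, such decay implies exponential convergence of small perturbations to a translate [18, Chap. 4]. It is therefore enough to locate the spectrum in $|\lambda|\le R$.

**Proof of the Proposition.** Put $\Delta_k=\Delta+\alpha k^2$ and $\Delta_k'=\Delta'+\alpha'k^2$. The field $B_\perp$ decays. The difference $z_x-z_y$ has the eigenvalues $\gamma(-1\pm\sqrt{1+\Delta^2-\Delta_k^2})$, as required. At $I=0$ the sum has the same eigenvalues, and $b$ decays.

For $I>0$, the eigenvalues of the sum and $b$ in $\mathrm{Re}\,\lambda\ge0$ solve

$$
\zeta_+\zeta_-=r,\qquad\zeta_\pm=1+\frac\lambda\gamma\pm i\Delta_k+\frac{2I}{1+\lambda/\gamma'\pm i\Delta_k'},\tag{A5}
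$$

with $r=1+\Delta^2$. For $r=1$ there is no such root, because $\mathrm{Re}\,\zeta_\pm>1$. It remains to exclude imaginary roots $\lambda=i\gamma y$ for $1\le r\le1+\Delta^2$.

Put $g=\gamma/\gamma'$ and $s_\pm=2I/[1+(gy\pm\Delta_k')^2]$. At a root, $\zeta_\pm=(1+s_\pm)(1\pm it)$ with $t$ real, and so $s_++s_-<\Delta^2$. The imaginary parts give

$$
\begin{aligned}
y\,[2-g(s_++s_-)]&=(t+\Delta_k')(s_+-s_-),\\
2\Delta_k&=2t+(t+\Delta_k')(s_++s_-)+gy(s_+-s_-).
\end{aligned}
$$

Since $y(s_+-s_-)\le0$, the second equation forces $t+\Delta_k'>0$. The bracket in the first is positive by (4), so multiplying that equation by $y$ gives $y=0$.

Then $s_\pm=s<\Delta^2/2$, and $\Delta_k'\le\Delta_k/\Delta^2$ by the assumptions. Therefore

$$
r=(1+s)^2+(\Delta_k-s\Delta_k')^2\ge(1+s)^2+(\Delta-s/\Delta)^2>1+\Delta^2,
$$

a contradiction.

For persistence, the proof of Lemma 1 excludes eigenvalues with small $|\lambda|+k^2>0$, and those with bounded $\lambda$ and large $k$. Lemma 2 excludes large $\lambda$. The remaining set is compact. ∎

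## APPENDIX B: PROOF OF THEOREM 1

We recast the singular limit as a regular fixed-point problem by means of a Fourier multiplier, an idea used for lattice waves by Friesecke and Pego [19].

**1. The multiplier.** Let $h=1/m$, so that $\epsilon\lesssim\epsilon/I\lesssim h$. Define $K=(1-\mathcal D\partial_X^2-M/\epsilon)^{-1}$, with Fourier variable $\kappa$.

Lemma 1 gives $\|K(\kappa)\|\lesssim(1+\kappa^2)^{-1}$, and hence $\|MK(\kappa)\|\lesssim\epsilon$. By (A3), the $\rho$ component of $Kf$ is $O(h)f$ and the $Y$ component is $O(\epsilon)f$. Moreover $\varphi(1+\kappa^2\mathcal D)K=\varphi$. With (A4) this gives

$$
\|K-K^0\|\lesssim\min\{h,(1+\kappa^2)^{-1}\},\qquad K^0=\frac{\mathbf e\varphi}{1+\kappa^2}.\tag{B1}
$$

Thus $K-K^0$ is $O(h)$ on $H^j$ and $O(\sqrt h)$ from $H^j$ to $H^{j+1}$. When $\rho=O(h)$ and $Y=O(\epsilon)$ arise from a bounded $f$ in this way, $N/\epsilon$ and its derivative with respect to $f$ are $O(h)$.

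**2. The locked state.** The vector $Z_\infty=\theta_0\mathbf e+K(0)f$ is stationary if and only if

$$
f=K(0)f+G(Z_\infty)+N(Z_\infty)/\epsilon .
$$

At $h=0$ this is solved by $f=G(\theta_0\mathbf e)$, and the solution is nondegenerate because $\cos2\theta_0\ne0$. Hence $Z_\infty=\theta_0\mathbf e+O(h)$ exists, with $MZ_\infty=O(\epsilon)$.

**3. The wall.** Write $v=\sqrt\epsilon\,V$ and $Z=Z_\infty+(\Theta-\theta_0)\mathbf e+Kf$, with $f\in H^1$. The traveling-wave equation is

$$
f=Kf+\mathcal D\mathbf e\,\Theta''+VZ'+Q(Z',Z')+G(Z)-G(Z_\infty)+[N(Z)-N(Z_\infty)]/\epsilon .\tag{B2}
$$

We fix the position by requiring the $\theta$ component of $Kf$ to be orthogonal to $\Theta'$.

At $h=0$, $Kf=\vartheta\mathbf e$ with $\vartheta=(1-\partial_X^2)^{-1}\varphi f$. By (A4), applying $\varphi$ to (B2) gives the traveling-wave form of (5) for $\Theta+\vartheta$. The other components of $f$ are then explicit functions of $\vartheta$ and $V$. So there is a smooth solution $f_0$ with $\vartheta=0$ and $V=V_0$.

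The linearization at this solution is triangular. Its only nontrivial block is

$$
(\vartheta,\delta V)\mapsto(\ell\vartheta+\delta V\,\Theta',\ \langle\vartheta,\Theta'\rangle),\qquad\ell=\partial_X^2+(V_0+2\beta\Theta')\partial_X-2\cos2\Theta .
$$

This block is invertible because zero is a simple isolated eigenvalue of $\ell$.

By step 1, for $h>0$ the residual at $(f_0,V_0)$ is $O(h)$. The derivative differs from its limit by $O(\sqrt h+\|f-f_0\|+|V-V_0|)$. The contraction principle gives a solution that is unique in a fixed ball and lies at distance $O(h)$. It satisfies

$$
\|Z-Z_\infty-(\Theta-\theta_0)\mathbf e\|_{H^2}+|V-V_0|\lesssim h,\qquad\sup_X(I|\rho|+|Y|)\lesssim\epsilon .\tag{B3}
$$

**4. The spectrum.** The change of variables to $Z$ does not alter the spectrum. With $\lambda=\epsilon\Lambda$ and $k_\perp^2=\epsilon p$, the linearization is

$$
\mathcal L=\mathcal D(\partial_X^2-p)+M/\epsilon+\mathcal B,\qquad\mathcal Bu=Vu'+2Q(Z',u')+G'(Z)u+N'(Z)u/\epsilon .
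$$

By (B3), $\mathcal B$ is uniformly bounded from $H^1$ to $L^2$. Since $N'(Z)\mathbf e=0$, its restriction to multiples of $\mathbf e$ converges, with error $O(h)$.

Let $\mathrm{Re}\,\Lambda\ge-1$ and $\epsilon|\Lambda|\le R$. By Lemma 1, the inverse of $\Lambda+1-(\mathcal L-\mathcal B)$ has norm $\lesssim(|\Lambda+1|+p)^{-1/2}$ from $L^2$ to $H^1$. A Neumann series then excludes spectrum whenever $|\Lambda|+p$ exceeds a fixed constant.

For bounded $\Lambda$ and $p$, consider

$$
(\Lambda-\mathcal L)K=1+(\Lambda-1+p\mathcal D-\mathcal B)K .
$$

By (B1) this converges in operator norm on $L^2$, with error $O(\sqrt h)$. The limit is triangular, with diagonal blocks $(\Lambda+p-\ell)(1-\partial_X^2)^{-1}$ and the identity. Consequently

$$
(\Lambda-\mathcal L)^{-1}=\mathbf e\,(\Lambda+p-\ell)^{-1}\varphi+O(\sqrt h)\tag{B4}
$$

on compact sets where $\Lambda+p$ avoids the spectrum of $\ell$.

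The spectral projections therefore converge in norm. In a fixed half plane $\mathrm{Re}\,\Lambda\ge-\omega$, with $\omega>0$, the spectrum consists of at most one simple eigenvalue $\Lambda_h(p)=-p+O(\sqrt h)$. This eigenvalue is analytic in a fixed complex disc around $p=0$, and $\Lambda_h(0)=0$ by translation invariance. The Schwarz lemma gives $\Lambda_h(p)=-p[1+O(\sqrt h)]$ there. This proves the theorem. ∎

**5. Exact rest.** Let $\Delta_x=\Delta_y$, $\alpha_x=\alpha_y$ and $c_x=c_y$, and suppose first that $\gamma_x=\gamma_y$. The map $(X,\theta,\sigma,V)\to(-X,\pi-\theta,-\sigma,-V)$ preserves the equations, the position condition and the limiting solution. Uniqueness gives $V=0$.

The same profile is then stationary for all decay rates. Step 4 uses only (B3) and (S), so the profile is stable whenever (S) holds.

## APPENDIX C: PROOF OF THEOREM 2

Theorem 1 covers $m\ge m_1$, so let $0\le m\le m_1$.

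**1. Reduction.** Put $n=\mu/I$, $A_{x,y}=\sqrt{\epsilon/n}\,a_{x,y}$ and $B=B_0+\epsilon b$. Then

$$
\partial_Ta=\mathcal D_sa''+M_sa/\epsilon+\mathcal R,\qquad\mathcal R_{x,y}=\gamma_{x,y}(\pm i\nu a_{x,y}/2+\hat c_{x,y}a_{y,x}+b\,a_{y,x}^*),
$$

where $\mathcal D_s$ and $M_s$ are the signal-idler blocks of $\mathcal D$ and $M$.

The pump equations are linear, with source $(m-a_xa_y)/n$. Up to $O(\epsilon)$ terms from $B_\perp$, the symbol of the equation for $b$ is

$$
1+i\Delta'+\epsilon[(\Lambda-iV\kappa)/\gamma'+i\alpha'\kappa^2].
$$

Its inverse is uniformly bounded for $\mathrm{Re}\,\Lambda\ge-1$. For bounded $\Lambda$, the inverse differs from $(1+i\Delta')^{-1}$ by $O(\sqrt\epsilon)$ as a map from $H^{j+1}$ to $H^j$. Its derivatives in $V$ tend to zero. We use it to eliminate the pump.

Let $K_s=(1-\mathcal D_s\partial_X^2-M_s/\epsilon)^{-1}$. Lemma 1 at $I=0$ gives $\|K_s(\kappa)\|\lesssim(1+\kappa^2)^{-1}$ and $\|M_sK_s\|\lesssim\epsilon$. Applying $P$ as in (B1) shows that $K_s$ converges from $H^j$ to $H^{j+1}$, with error $O(\sqrt\epsilon)$, to

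$$
f\mapsto(w,w^*),\qquad w=[(1-i\tau)-(1-i\beta)\partial_X^2]^{-1}Pf .
$$

Construct the locked state $a_\infty$ as in step 2 of Appendix B, and set $a=a_\infty\tanh X+K_sf$. Fix the position by $\int\mathrm{Re}\,a_x\,\mathrm{sech}^2X\,dX=0$. The resulting equation for $(f,V)$ is smooth in $(f,V,m)$, and it converges with all derivatives as $\epsilon\to0$.

Applying $P$ to the limit gives (10), because $2\,\mathrm{Re}[(1-i\Delta)/(1+i\Delta')]=n$. The other components of $f$ are again explicit. Step 4 of Appendix B applies with $K_s$ in place of $K$, since the eliminated pump contributes a bounded operator to $\mathcal B$. Hence there is no spectrum at large $\Lambda$ with $\mathrm{Re}\,\Lambda\ge-1$, and for bounded $\Lambda$ the resolvent converges in norm to that of (10).

**2. The limiting spectra.** For $\nu=\beta=0$ the eigenvalue problem is $\Lambda(1-\tau J)w=-\mathcal Hw$, with $\mathcal H$ self-adjoint and with positive essential spectrum. An eigenfunction satisfies

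$$
(1+\tau^2)\,\mathrm{Re}\,\Lambda\,\langle w,\mathcal Hw\rangle=-\|\mathcal Hw\|^2 .
$$

So there are no nonzero imaginary eigenvalues. The same identity for Fourier modes keeps the essential spectrum in the left half plane. Zero is semisimple, because $\langle w,(1-\tau J)w\rangle=\|w\|^2$ for real $w$. By continuation from $\tau=0$, the number of unstable eigenvalues equals the number of negative eigenvalues of $\mathcal H$.

At $W_I$, $\mathcal H$ is diagonal. Its first block is nonnegative, with kernel $W_I'$. Its second block is

$$
-\partial_X^2+2-(m+1)\,\mathrm{sech}^2(\sqrt{(m+1)/2}\,X),
$$

whose only bound state is even and has eigenvalue $(3-m)/2$.

At $W_B=W_1+iW_2$, put $\mathcal H_0=-\partial_X^2-4\,\mathrm{sech}^2\sqrt2X$. Its only bound state is even and has eigenvalue $-2$. We have

$$
\langle w,\mathcal Hw\rangle=\langle w_1,\mathcal H_0w_1\rangle+\langle w_2,(\mathcal H_0+2)w_2\rangle+2\|W_1w_1+W_2w_2\|^2 .
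$$

For $m>3$ this is strictly positive when $w_1$ is odd and $w_2$ is even. For the opposite parities, write $w_j=W_j'g_j$. The form becomes

$$
\int\left[W_1'^2g_1'^2+W_2'^2g_2'^2-2W_1W_1'W_2W_2'(g_1-g_2)^2\right]dX,
$$

and $W_1W_1'W_2W_2'\le0$. Hence $\mathcal H\ge0$, with kernel $W_B'$.

The implicit function theorem now continues the Ising wall, within odd functions and with $V=0$, for all $m\le m_1$. Outside a fixed small neighborhood of $m=3$, it also continues the Bloch walls, and both kinds of wall keep their stability type.

**3. The bifurcation.** At $m=3$, pairing with $W_I'$ shows that the linearized equation for $(w,V)$ has a one-dimensional kernel, spanned by $(i\,\mathrm{sech}\sqrt2X,0)$. The cokernel is spanned by $i\,\mathrm{sech}\sqrt2X$ plus a multiple of $W_I'$.

Both change sign under the symmetry $(a(X),V)\to(-a(-X),-V)$, which also holds for nonzero $\epsilon,\nu,\beta$. Lyapunov-Schmidt reduction therefore gives an equation $s\,g(s,m)=0$, with $g$ even in the kernel coordinate $s$.

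In the limit, $\partial_mg\ne0$ because the eigenvalue $(3-m)/2$ crosses zero transversally. The zero set of $g$ is the branch $W_B$, on which $m-3$ is a positive multiple of $s^2$ to leading order. Both properties persist. So the zeros form a curve $m=\hat m(s)$ with $\hat m''(0)>0$, and we set $m_*=\hat m(0)$.

Near this point there are exactly two small eigenvalues, $0$ and a real $\Lambda_1$. We have $\Lambda_1=0$ exactly when there is a second eigenvector or a Jordan chain at zero. This is equivalent to singularity of the linearized $(f,V)$ equation, that is, to $\partial_s(sg)=0$.

On the Ising branch this happens only at $m_*$. On the Bloch branches $\partial_s(sg)=-s\,\hat m'(s)\,\partial_mg\ne0$. So $\Lambda_1$ has constant sign on each of the four half branches, and step 2 fixes that sign at the edge of the neighborhood. ∎

## APPENDIX D: PROOF OF THEOREM 3

**Lemma 3.** *For $d\ge0$ and $q\ge1/3$, the functional (14) has a minimizing front $\Theta$. Its second variation*

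$$
\mathcal Q(u)=\int\left[u''^2+(2d+6q\Theta'^2)u'^2+2\cos2\Theta\;u^2\right]dX
$$

*is nonnegative and vanishes only on multiples of $\Theta'$.*

*Proof.* The cutting argument and the use of the phase as independent variable come from the theory of the extended Fisher-Kolmogorov equation [20,21].

*Existence.* Put $\psi=\theta-\pi/2$ and minimize on $X>0$ with $\psi(0)=0$. A minimizer exists by weak lower semicontinuity, and finite energy forces it to converge to a zero of $\cos\psi$. Cutting out a piece of the orbit lowers the energy. Hence $\psi$ never returns to $\pi\mathbb Z$ and never repeats a value of $(\psi,\psi')$. Up to sign, $0<\psi<\pi$ and $\psi\to\pi/2$.

Since $\psi''(0)=0$, the odd extension is smooth. It minimizes on the whole line, because every competitor splits at a zero of $\psi$. Thus $\mathcal Q\ge0$. The Euler-Lagrange equation has the first integral

$$
3q\psi'^4+2d\psi'^2+\psi''^2-2\psi'\psi'''=2\cos^2\psi .\tag{D1}
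$$

*Monotonicity up to $\pi/2$.* By (D1), $\psi'(0)>0$, and critical points with $\psi<\pi/2$ are nondegenerate. Suppose that the first maximum $\psi_1$ is below $\pi/2$. That level is later regained along an increasing arc that starts at a minimum $\psi_2\in(0,\psi_1)$.

Over $[\psi_2,\psi_1]$ the slope of the first arc ends at zero, while that of the later arc starts at zero. The two arcs therefore meet in the $(\psi,\psi')$ plane, which is impossible. So $y=\psi'$ is a positive function of $\psi$ for $|\psi|<\pi/2$.

*A lower bound on the slope.* In terms of $y(\psi)$, Eq. (D1) reads

$$
3qy^4+2dy^2-y^2y_\psi^2-2y^3y_{\psi\psi}=2\cos^2\psi .
$$

For $a>1$, let $r_a$ be the minimum of $y/\cos a\psi$ on $|\psi|<\pi/2a$. At the minimum, $y_{\psi\psi}\ge-a^2y$ and $0<\cos a\psi\le\cos\psi$. This gives $(3q+2a^2)r_a^4+2dr_a^2\ge2$. Letting $a\to1$,

$$
y\ge r\cos\psi,\qquad(3q+2)r^4+2dr^2=2 .\tag{D2}
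$$

*A bound on the tail.* Define $j>0$ by $(1+2q)j^4/2+dj^2=1$, and put $s=dj^2$. The trial function with $\psi'=j\cos\psi$ has half-line energy $[2s+\frac43(1-s)]/j$.

Split $\cos^2\psi$ with weights $s$ and $1-s$. The arithmetic-geometric mean inequality and $3q/(1+2q)\ge3/5$ bound the half-line energy of any function below by

$$
\frac{2s}j\int|\cos\psi|\,|d\psi|+\frac{4(1-s)}{3j}\Big(\frac35\Big)^{1/4}\int|\cos\psi|^{3/2}|d\psi| .
$$

Suppose that $|\psi-\pi/2|$ returned to $\pi/4$ after $\psi$ had reached $\pi/2$. The first integral would then exceed $1$. By Hölder's inequality, the second would be at least

$$
(\pi/2)^{-1/2}+2(1-2^{-1/2})^{3/2}(\pi/4)^{-1/2}>1.15 .
$$

Since $(3/5)^{1/4}>0.88$, the energy would exceed that of the trial function. Hence $\cos2\Theta>0$ on $X>0$ outside the core $0\le\psi\le\pi/4$.

*Odd perturbations.* Only the core can contribute negatively to $\mathcal Q$. Let $u(0)=0$ and $\Omega=\int_0^{\pi/4}u_\psi^2\cos\psi\,d\psi$. In the core, the Cauchy-Schwarz inequality gives $u^2\le\sqrt2\,\psi\,\Omega$. By (D2),

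$$
\int_{\rm core}(2d+6qy^2)u'^2dX\ge r(2d+3qr^2)\,\Omega\ge\frac{2\Omega}{3r},
$$

$$
\int_{\rm core}2\cos2\psi\;u^2dX\le\frac{4\Omega}r\int_0^{\pi/4}\psi\cos2\psi\,d\psi=\Big(\frac\pi2-1\Big)\frac\Omega r .
$$

As $2/3>\pi/2-1$, $\mathcal Q$ is strictly positive on odd functions.

*Even perturbations.* If there were two independent even null vectors, some nonzero combination would have $u(0)=u'(0)=0$. Its restriction to $X>0$, extended by zero, would also minimize $\mathcal Q$. It would then solve the linear fourth-order equation while vanishing on a half line, so $u=0$. ∎

**Scaling.** Take $\alpha=1$, $\gamma=2$ and $\delta=\epsilon^{1/4}$. Let $\Sigma=(\rho+i\chi,b,B_\perp)$, and replace $(\sigma,\Sigma)$ by $\delta^2(\sigma,\Sigma)$. Half the sum and half the difference of Eqs. (A1) give

$$
\begin{aligned}
\delta^4\partial_T\Sigma&=L_\Sigma\Sigma-(2i\theta'^2,0,0)+\delta^2\mathcal R_1,\\
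\delta^4\partial_T\sigma&=-2\theta''-4\sigma+\delta^2\mathcal R_2,\\
\partial_T\theta&=2\sigma''-4\chi'\theta'-4\sigma(d+\mathrm{Im}\,b-2\chi)+\nu-\sin2\theta+\delta^2\mathcal R_3 .
\end{aligned}\tag{D3}
$$

The $\mathcal R_j$ are smooth functions of the fields and their first derivatives, uniformly in $\delta$, and are $\pi$-periodic in $\theta$.

The operator $L_\Sigma$ is the corresponding block of $M-k^2\mathcal D$ at $\Delta=0$, with $k=\delta\kappa$. By (A5) with $r=1$, $\|(\lambda-L_\Sigma)^{-1}\|\lesssim(1+k^2)^{-1}$ for $\mathrm{Re}\,\lambda\ge0$ and $|\lambda|\le R$.

At $\delta=0$ the first two equations give

$$
\rho=0,\quad\chi=-\frac{\theta'^2}{2(1+I)},\quad\mathrm{Im}\,b-2\chi=\theta'^2,\quad\sigma=-\frac{\theta''}2 ,
$$

and the third becomes (13).

**Existence.** The locked state follows from the finite-dimensional implicit function theorem. Subtract it, and subtract $\Theta$ from the phase. Take the remaining phase in $H^3$, and take $\sigma$ and $\Sigma$ in $H^2$.

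The operator $L_\Sigma^{-1}$ is bounded on $H^2$ and is $O(1/\delta)$ from $H^1$ to $H^2$. It differs from its value at $\delta=0$ by $O(\delta)$ from $H^2$ to $H^1$. In the moving frame, the first equation of (D3) therefore determines $\Sigma$ by contraction. This solution and its derivative with respect to $(\theta,\sigma,V)$ are bounded in $H^2$, and within $O(\delta)$ of their limits in $H^1$.

The other two equations, with the usual position condition, define a map into $H^1\times L^2\times\mathbb R$ that is within $O(\delta)$ of its limit in $C^1$. At $\nu=0$ the limiting linearization is invertible by Lemma 3, since the essential spectrum of $\mathcal Q$ starts at $2$. The wall therefore exists for small $\delta$ and $\nu$. Multiplying (13) by $\theta'$ and integrating gives $V\int\theta'^2dX=-\pi\nu$, and (15) follows.

**Stability.** For bounded $\Lambda=\lambda/\epsilon$, the same elimination shows that the resolvent on $H^1$ converges in norm, as $\delta,\nu\to0$, to that of (13). By Lemma 3, there is a simple zero eigenvalue and a gap.

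For large $|\Lambda|\le R/\epsilon$ with $\mathrm{Re}\,\Lambda\ge-1$, shift $\Lambda$ by one as in Appendix B. Denote the perturbation by $U=(u,\sigma,\Sigma)$, where $u$ is its phase. The last two equations read

$$
(\delta^4\Lambda+4)\sigma+2u''=\delta^2\mathcal B_1U,\qquad\Lambda u-2\sigma''=\mathcal B_2U,
$$

with $\mathcal B_{1,2}$ bounded from $H^1$ to $L^2$. Their Fourier determinant is $\Lambda(\delta^4\Lambda+4)+4\kappa^4$, whose modulus is $\gtrsim|\Lambda|+\kappa^4$. Solving them, and then the equation for $\Sigma$, gives

$$
\|u\|_{H^2}+\|\sigma\|_{H^1}\lesssim(|\Lambda|^{-1/4}+\delta)\|U\|_{H^1},\qquad\|\Sigma\|_{H^1}\lesssim\|u\|_{H^2}+\delta\|U\|_{H^1}.
$$

A Neumann series therefore excludes spectrum in this range. Lemma 2 covers $|\lambda|\ge R$. ∎
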